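\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the $L^{p}$ improving estimate for hypersurfaces in the motion group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the endpoint $L^{p}$ improving estimate of
Brandolini, Gigante, Thangavelu and Travaglini for measures carried by
hypersurfaces in the motion group. It shows that their convexity assumption
can be dropped. Representation theory, analytic families of operators and the
average decay theorem for convex surfaces are all avoided: the difficult
frequencies contribute only a small multiple of the norm being estimated.
\end{abstract}

\section{Introduction}

Integration over hypersurfaces in $\mathbb{R}^{n}$ often maps $L^{(n+1)/n}$
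into $L^{n+1}$. This happens for the family of all hyperplanes \cite{OS} and
for the translates of a sphere \cite{Str}. If rotations are allowed together
with translations, any convex hypersurface will do. This was proved by Ricci
and Travaglini \cite{RT} in the plane, and by Brandolini, Greenleaf and
Travaglini \cite{BGT} in every dimension.

\begin{theorem}
\label{rotations}Let $\gamma$ be the surface measure on a compact convex
hypersurface in $\mathbb{R}^{n}$, and let $\gamma_{k}$ be its image under
$k\in SO(n)$. Then $f\mapsto(f\ast_{\mathbb{R}^{n}}\gamma_{k})(x)$ is bounded
from $L^{(n+1)/n}(\mathbb{R}^{n})$ to $L^{n+1}(\mathbb{R}^{n}\times SO(n))$.
\end{theorem}

The key ingredient in both papers is the average decay estimate
\begin{equation}
\int_{S^{n-1}}|\widehat{\gamma}(R\omega)|^{2}\,d\omega\leq cR^{-(n-1)}
\label{decay}
\end{equation}
for convex hypersurfaces, which comes from the work of Podkorytov \cite{P} and
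of Brandolini, Hofmann and Iosevich \cite{BHI}. Throughout, the invariant
measures on $S^{n-1}$ and $SO(n)$ have mass one.

The motion group $M_{n}$ is the set $\mathbb{R}^{n}\times SO(n)$ with the law
$(x,k)(y,h)=(x+ky,kh)$. The measure $dx\,dk$ is invariant on both sides, and
the convolution of a function with a finite measure is
\[
(f\ast\mu)(x,k)=\int_{M_{n}}f(x-kh^{-1}y,kh^{-1})\,d\mu(y,h).
\]
When $d\mu=d\gamma_{h}(y)\,dh$ and $f$ depends only on $x$, this is the
operator in Theorem \ref{rotations}. Brandolini, Gigante, Thangavelu and
Travaglini \cite[Theorem 4]{BGTT} allowed both the function and the shape of
the hypersurface to vary with the rotation.

\begin{theorem}
\label{old}Let $n\geq2$, and let $Y\subset M_{n}$ be a $\mathcal{C}^{1}$
hypersurface with surface measure $\sigma$, given near each of its points by
an equation $F(x,k)=0$ with $\nabla_{x}F\neq0$. Suppose that each slice
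$\{x:(x,k)\in Y\}$ is a convex hypersurface. If $\mu=\chi\sigma$ with a cutoff
$\chi\in\mathcal{C}_{c}^{1}(M_{n})$, then $f\mapsto f\ast\mu$ is bounded from
$L^{(n+1)/n}(M_{n})$ to $L^{n+1}(M_{n})$.
\end{theorem}

As usual, it is understood that the support of the cutoff meets $Y$ in a
compact set. This is automatic when $Y$ is closed; see also Remark
\ref{support}. The proof in \cite{BGTT} embeds $\mu$ in an analytic family of
distributions, applies the Plancherel formula on the unitary dual of $M_{n}$,
and then appeals to a uniform version of (\ref{decay}).

Our aim is to do without these three tools. The proof of (\ref{decay}) in
\cite{BHI} works on graphs of small slope and has two parts. The nearly
vertical directions take a few lines and need no convexity, and we repeat that
argument below. The remaining directions are the hard part, and we prove no
decay for them at all. Instead we note that, up to a term coming from the
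cutoff, a horizontal derivative of the measure on a graph is a vertical
derivative of the same measure multiplied by the slope. Now the
$L^{p}\rightarrow L^{q}$ norm of a convolution operator, unlike the left side
of (\ref{decay}), is monotone in the measure. So these directions contribute a
small multiple of the norm we are estimating, and can be moved to the left
side of the inequality.

Absorbing small errors is a familiar device; it is used for instance in
\cite{IMM} for the $L^{2}$ norms of oscillatory integral operators. Its
combination with positivity, as a substitute for (\ref{decay}), appears to be
new. The other steps are known ones. The $L^{2}$ bound in Lemma \ref{general}
is a Euclidean form of the Cauchy--Schwarz argument in \cite{BGTT}, and the
reduction to a single dyadic frequency when $p\leq2\leq q$ is standard (see
e.g. \cite{Br}). Beyond basic analysis, we quote only the Riesz--Thorin and
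Littlewood--Paley theorems.

\section{Main result}

We prove Theorem \ref{old} with no assumption on the slices and no smoothness
of the cutoff.

\begin{theorem}
\label{main}Let $n\geq2$, and let $Y\subset M_{n}$ be a $\mathcal{C}^{1}$
hypersurface with surface measure $\sigma$, given near each of its points by
an equation $F(x,k)=0$ with $\nabla_{x}F\neq0$. Let $\mu=\chi\sigma$, where
$\chi$ is a bounded Borel function with compact support in $Y$. Then there is
a constant $c=c(Y,\chi)$ such that
\[
\Vert f\ast\mu\Vert_{L^{n+1}(M_{n})}\leq c\,\Vert f\Vert_{L^{(n+1)/n}(M_{n})}.
\]
\end{theorem}

\textit{Proof.} Put $p=(n+1)/n$ and $q=n+1$. For any finite measure $\mu$ on
$M_{n}$ let
\[
N(\mu)=\sup\{\Vert f\ast\mu\Vert_{q}:\Vert f\Vert_{p}\leq1\}\in[0,\infty].
\]
By Fatou's lemma it is enough to take $f\in\mathcal{C}_{c}(M_{n})$ here. The
functional $N$ is subadditive. It is invariant under left translations of
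$\mu$, since these amount to right translations of $f$. Finally,
\begin{equation}
|\mu|\leq\lambda\quad\Longrightarrow\quad N(\mu)\leq N(\lambda),
\label{monotone}
\end{equation}
because $|f\ast\mu|\leq|f|\ast\lambda$. These properties reduce the theorem to
a model case, in which we write
$y=(y^{\prime},y_{n})\in\mathbb{R}^{n-1}\times\mathbb{R}$.

\begin{lemma}
\label{model}There are $\varepsilon\in(0,1]$ and $c_{n}<\infty$, depending
only on $n$, with the following property. Let
$\varphi:\mathbb{R}^{n-1}\times SO(n)\rightarrow\mathbb{R}$ be a Borel
function which is $\varepsilon$-Lipschitz in the first variable. Put
$\Phi_{h}(y^{\prime})=(y^{\prime},\varphi(y^{\prime},h))$ and
$a(y^{\prime})=e^{-\varepsilon|y^{\prime}|}$, and define $\lambda$ by
\[
\int_{M_{n}}g\,d\lambda=\int_{SO(n)}\int_{\mathbb{R}^{n-1}}
g(\Phi_{h}(y^{\prime}),h)\,a(y^{\prime})\,dy^{\prime}dh.
\]
Then $N(\lambda)\leq c_{n}$.
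\end{lemma}

Let us deduce the theorem. By compactness and (\ref{monotone}), it suffices to
show that each point of $Y$ has a neighborhood $V$ in $Y$ with
$N(\sigma|_{V})<\infty$. After a left translation by a rotation, we may
suppose that $\nabla_{x}F$ is parallel to $e_{n}$ at this point. By the
implicit function theorem we can take for $V$ the graph
$y_{n}=\varphi(y^{\prime},h)$ of a $\mathcal{C}^{1}$ function on $Q\times U$,
where $Q$ is a closed ball, $U\subset SO(n)$ is compact, and
$|\nabla_{y^{\prime}}\varphi|\leq\varepsilon$. Extend $\varphi$ to all
$y^{\prime}$ by composing with the nearest point projection onto $Q$, and set
$\varphi=0$ for $h\notin U$. Since $\sigma|_{V}$ has bounded density with
respect to $dy^{\prime}dh$, and $a$ is bounded below on $Q$, we have
$\sigma|_{V}\leq c\lambda$. Hence $N(\sigma|_{V})<\infty$.

\medskip

It remains to prove Lemma \ref{model}. We identify $K\in L^{1}(M_{n})$ with
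the measure $K\,dy\,dh$. Fourier transforms and multipliers act on the
Euclidean variable only, so that
$\widehat{K}(\xi,h)=\int e^{-i\xi\cdot y}K(y,h)\,dy$. If
$m\in\mathcal{C}_{c}^{\infty}(\mathbb{R}^{n})$ and $t>0$, then
\[
m(D/t)K(y,h)=\int_{\mathbb{R}^{n}}t^{n}\check{m}(tz)K(y-z,h)\,dz
\]
is a superposition of left translates of $K$. Therefore
\begin{equation}
N(m(D/t)K)\leq\Vert\check{m}\Vert_{1}\,N(K). \label{multiplier}
\end{equation}
Fix a smooth radial function $\beta_{0}:\mathbb{R}^{n}\rightarrow[0,1]$, equal
to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let
$\beta(\xi)=\beta_{0}(\xi)-\beta_{0}(2\xi)$, $P_{0}=\beta_{0}(D)$, and
$P_{j}=\beta(D/2^{j})$ for $j\geq1$. From now on, constants $C$ depend only on
$n$, and constants $C_{\varepsilon}$ only on $n$ and $\varepsilon$.

\begin{lemma}
\label{general}For every $K\in L^{1}(M_{n})\cap L^{\infty}(M_{n})$,
\begin{align}
N(K)^{n+1}  &  \leq\Vert K\Vert_{\infty}^{n-1}\,\sup_{R>0}\int_{SO(n)}
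\int_{S^{n-1}}|\widehat{K}(R\omega,h)|^{2}\,d\omega\,dh,
\label{interpolation}\\
N(K)  &  \leq C\sup_{j\geq0}N(P_{j}K). \label{dyadic}
\end{align}
\end{lemma}

\textit{Proof of Lemma \ref{general}.} For $f\in L^{1}(M_{n})$, Fubini's
theorem gives
\begin{equation}
\widehat{f\ast K}(\xi,k)=\int_{SO(n)}\widehat{f}(\xi,kh^{-1})\,
\widehat{K}(hk^{-1}\xi,h)\,dh, \label{fourier}
\end{equation}
and hence
\[
|\widehat{f\ast K}(\xi,k)|^{2}\leq\int_{SO(n)}|\widehat{f}(\xi,u)|^{2}\,du
\int_{SO(n)}|\widehat{K}(hk^{-1}\xi,h)|^{2}\,dh.
\]
Call $A^{2}$ the supremum in (\ref{interpolation}). For fixed $h$ and $\xi$,
the point $hk^{-1}\xi$ is uniformly distributed on the sphere of radius
$|\xi|$ as $k$ runs over $SO(n)$. Integrating in $k$ and then in $\xi$, we get
$\Vert f\ast K\Vert_{2}\leq A\Vert f\Vert_{2}$ from Plancherel's theorem on
$\mathbb{R}^{n}$. Also
$\Vert f\ast K\Vert_{\infty}\leq\Vert K\Vert_{\infty}\Vert f\Vert_{1}$. The
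Riesz--Thorin theorem yields
$N(K)\leq\Vert K\Vert_{\infty}^{1-\theta}A^{\theta}$ with $\theta=2/(n+1)$,
which is (\ref{interpolation}).

The Littlewood--Paley theorem \cite[\S 2.5.6]{T} says that
$\Vert(\sum_{j}|P_{j}g|^{2})^{1/2}\Vert_{r}$ is an equivalent norm on
$L^{r}(\mathbb{R}^{n})$ for $1<r<\infty$. Integration in $k$ gives the same on
$L^{r}(M_{n})$. Since the symbols are radial, (\ref{fourier}) shows that
$P_{j}(f\ast K)=\sum_{|j^{\prime}-j|\leq1}(P_{j^{\prime}}f)\ast(P_{j}K)$. Let
$S=\sup_{j}N(P_{j}K)$ and $f\in\mathcal{C}_{c}(M_{n})$. Using Minkowski's
inequality, with $q\geq2$ in the first step and $p\leq2$ in the last, we
obtain
\[
\Vert f\ast K\Vert_{q}^{2}\leq C\sum_{j}\Vert P_{j}(f\ast K)\Vert_{q}^{2}
\leq CS^{2}\sum_{j}\Vert P_{j}f\Vert_{p}^{2}\leq CS^{2}\Vert f\Vert_{p}^{2}.
\]
This is (\ref{dyadic}).

\medskip

\textit{Proof of Lemma \ref{model}.} The number $\varepsilon\in(0,1]$ will be
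chosen at the end. We first thicken the graph. For a nonnegative
$\eta\in\mathcal{C}_{c}^{\infty}(\mathbb{R})$ with integral $1$, let
\[
K(y,h)=a(y^{\prime})\,\eta(y_{n}-\varphi(y^{\prime},h)),
\]
so that
\begin{equation}
\widehat{K}(\xi,h)=\widehat{\eta}(\xi_{n})\int_{\mathbb{R}^{n-1}}
e^{-i\xi\cdot\Phi_{h}(y^{\prime})}a(y^{\prime})\,dy^{\prime}. \label{Khat}
\end{equation}
As the support of $\eta$ shrinks to $0$, we have
$f\ast K\rightarrow f\ast\lambda$ pointwise for $f\in\mathcal{C}_{c}(M_{n})$.
By Fatou's lemma it suffices to bound $N(K)$ independently of $\eta$ and
$\varphi$. Note that $N(K)$ is finite by (\ref{interpolation}), since $K$ is
bounded and $|\widehat{K}|\leq\Vert a\Vert_{1}$.

We have $\int K\,dy_{n}\leq1$. Thus, for
$m\in\mathcal{C}_{c}^{\infty}(\mathbb{R}^{n})$ and $t>0$,
\begin{equation}
|m(D/t)K(y,h)|\leq c_{m}\int_{\mathbb{R}^{n-1}}
\frac{t^{n}\,dz^{\prime}}{(1+t|z^{\prime}|)^{n}}=c_{m}^{\prime}\,t.
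\label{sup}
\end{equation}
In particular (\ref{interpolation}) gives $N(P_{0}K)\leq C_{\varepsilon}$.

Now let $j\geq1$ and $t=2^{j}$. Fix a smooth function
$b:S^{n-1}\rightarrow[0,1]$, equal to $1$ near $\pm e_{n}$, whose support lies
in the open set $\{|\omega^{\prime}|<|\omega_{n}|\}$. With
$\psi(\xi)=\beta(\xi)b(\xi/|\xi|)$ we split
\[
P_{j}K=\psi(D/t)K+(\beta-\psi)(D/t)K.
\]

\textit{The first term.} Here we follow \cite{BHI}. For $w\neq0$, the only
critical points of $\omega\mapsto\omega\cdot w$ on the sphere are $\pm w/|w|$.
If $|w_{n}|\leq|w^{\prime}|$, their distance from the support of $b$ is
bounded below, and $n$ integrations by parts give
\[
\left\vert \int_{S^{n-1}}e^{-i\omega\cdot w}\,b(\omega)\,d\omega\right\vert
\leq C(1+|w|)^{-n}.
\]
Since $\varepsilon\leq1$, this applies to
$w=R(\Phi_{h}(y^{\prime})-\Phi_{h}(z^{\prime}))$. Using (\ref{Khat}) and
$|\widehat{\eta}|\leq1$, and expanding the square, we find
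\[
\int_{S^{n-1}}|\widehat{K}(R\omega,h)|^{2}\,b(\omega)\,d\omega\leq
C\iint\frac{a(y^{\prime})a(z^{\prime})\,dy^{\prime}dz^{\prime}}
{(1+R|y^{\prime}-z^{\prime}|)^{n}}\leq C\Vert a\Vert_{1}R^{-(n-1)}.
\]
The function $|\psi(R\omega/t)|^{2}$ is at most $b(\omega)$ and vanishes for
$R<t/2$. So (\ref{interpolation}) and (\ref{sup}) give
\begin{equation}
N(\psi(D/t)K)^{n+1}\leq C\,t^{n-1}\Vert a\Vert_{1}\,t^{-(n-1)}
=C_{\varepsilon}. \label{first}
\end{equation}

\textit{The second term.} The function $\beta-\psi$ vanishes near the axis
$\xi^{\prime}=0$. Hence
\[
\beta-\psi=\sum_{\ell=1}^{n-1}i\xi_{\ell}\,m_{\ell},\qquad\text{where }
m_{\ell}=\frac{-i\xi_{\ell}\,(\beta-\psi)}{|\xi^{\prime}|^{2}}
\in\mathcal{C}_{c}^{\infty}(\mathbb{R}^{n}).
\]
The function $K$ is Lipschitz in $y$, and for $\ell<n$ the chain rule gives
\[
\partial_{\ell}K=G_{\ell}-\partial_{n}H_{\ell},\qquad\text{where }
G_{\ell}=\frac{\partial_{\ell}a}{a}\,K,\quad
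H_{\ell}=(\partial_{\ell}\varphi)\,K.
\]
All the terms in this identity are integrable. With
$\widetilde{m}_{\ell}=i\xi_{n}m_{\ell}$, it follows that
\[
(\beta-\psi)(D/t)K=\sum_{\ell=1}^{n-1}\left(  t^{-1}m_{\ell}(D/t)G_{\ell}
-\widetilde{m}_{\ell}(D/t)H_{\ell}\right)  .
\]
But $|G_{\ell}|\leq\varepsilon K$, $|H_{\ell}|\leq\varepsilon K$ and $t\geq1$,
while $m_{\ell}$ and $\widetilde{m}_{\ell}$ do not depend on $\varepsilon$. By
(\ref{multiplier}) and (\ref{monotone}),
\begin{equation}
N((\beta-\psi)(D/t)K)\leq C\varepsilon\,N(K). \label{second}
\end{equation}

Inserting (\ref{first}), (\ref{second}) and the bound for $P_{0}K$ into
(\ref{dyadic}), we arrive at
\[
N(K)\leq C_{\varepsilon}+C\varepsilon\,N(K).
\]
Choose $\varepsilon$ so that $C\varepsilon\leq1/2$. Since $N(K)$ is finite,
$N(K)\leq2C_{\varepsilon}$. This proves Lemma \ref{model}, and with it
Theorems \ref{main} and \ref{old}.

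\begin{remark}
\label{convex}When the slices are convex, Lemma \ref{model} makes smoothness
unnecessary. Let $\Omega_{h}$ be nonempty compact convex subsets of a fixed
ball, whose support functions $s_{h}(w)=\max_{y\in\Omega_{h}}y\cdot w$ are
Borel in $h$. Let $d\mu=d\mu_{h}(y)\,dh$, where $|\mu_{h}|$ is at most a fixed
multiple of the $(n-1)$-dimensional Hausdorff measure on $\partial\Omega_{h}$.
Then $N(\mu)<\infty$. Indeed,
\[
\varphi(y^{\prime},h)=\max_{|v|\leq\varepsilon}
\left(  v\cdot y^{\prime}-s_{h}(v,-1)\right)
\]
is Borel and $\varepsilon$-Lipschitz in $y^{\prime}$. For $y\in\Omega_{h}$ we
have $y_{n}\geq\varphi(y^{\prime},h)$, with equality if some $(v,-1)$ with
$|v|\leq\varepsilon$ is an outer normal at $y$. Finitely many rotations $r$ of
this cap of directions cover the sphere (compare \cite{BHI}). Applying the
construction to each family $r^{-1}\Omega_{rh}$, we dominate $|\mu|$ by a
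multiple of a finite sum of left translates of measures $\lambda$ as in Lemma
\ref{model}. The case $\Omega_{h}=h\Omega$ gives Theorem \ref{rotations},
corners included.
\end{remark}

\begin{remark}
\label{support}If $Y\cap\operatorname{supp}\chi$ is not compact, the measure
in Theorem \ref{old} may have infinite mass, so some restriction is needed.
For an example, identify $SO(2)$ with the unit circle in $\mathbb{C}$ and take
the graph $x_{1}=\max(x_{2},0)^{2}\left(  2+\sin(1/|k-1|)\right)  $ over the
open set where $k\neq1$ or $x_{2}<0$. The proof in \cite{BGTT} uses that the
density of $\mu$ is bounded, and for convex slices this is also enough here.
Namely, if $\chi|\nabla F|/|\nabla_{x}F|$ is bounded on $Y$, the coarea
formula shows that Remark \ref{convex} applies with $\Omega_{h}$ the closed
convex hull of the slice of $Y\cap\operatorname{supp}\chi$ (or $\{0\}$ if the
slice is empty). The support functions are Borel in $h$ because $Y$ is a
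countable union of compact sets.
\end{remark}

\begin{remark}
The estimate (\ref{decay}) is false in the generality of Theorem \ref{main}.
Iosevich, Merlo and Mourgoglou \cite{IMM} construct, for $0<s<1/4$, bounded
domains $\Omega$ with $\mathcal{C}^{1,s}$ boundary for which
$\int_{S^{n-1}}|\widehat{\mathbf{1}_{\Omega}}(R\omega)|^{2}d\omega$ is not
$O(R^{-n-1})$. By the divergence theorem, (\ref{decay}) then fails when
$\gamma$ is the surface measure on $\partial\Omega$ multiplied by a suitable
component of the unit normal. Theorem \ref{main} still applies to
$d\gamma_{h}(y)\,dh$. More generally, it shows that Theorem \ref{rotations}
holds for every compact $\mathcal{C}^{1}$ hypersurface. The absorption step
needs a small slope, and we make no claim about Lipschitz graphs with large
constant.
\end{remark}

\end{document}
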